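# Exact Scaling Laws for Band-Center Wave Functions on Complex Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the probability distribution function (PDF) of the intensities of a random zero-energy state on a large sparse network. This PDF has been fitted numerically by $T^{-\alpha}e^{-\beta T}$. For Erdős–Rényi (ER) networks of mean degree $c\neq e$, and for growing random trees with any attachment exponent in $[0,1]$, we prove that $\alpha=1/2$ and $\beta=\nu/2$, where $\nu$ is the fraction of zero eigenvalues. At $c=e$ the exponent jumps to $\alpha=1$, and the fraction of nonzero intensities below $T$ is asymptotic to $432\zeta(3)/(e\ln^3T^{-1})$. Near this point we obtain the full crossover function. The $1/T$ law survives down to $T=\exp(-K_\pm|\ln c-1|^{-1/6})$, with explicit constants $K_\pm$. The same essential singularity governs the divergence of the inverse-square moment of the spectrum as $c\uparrow e$.

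---

The connections of a sparse network are themselves a source of disorder, and they shape the wave functions of a particle hopping on it. Yang, Zhao, Wang and Wang [1] examined this effect at the center of the spectrum for the ER, Watts–Strogatz (WS) and growing random network (GRN) models. They fitted intensity histograms by a power law with an exponential cutoff, and reported nearly pure power laws for GRN trees and for ER networks of mean degree about 4. In this paper we determine the limiting PDF for the ER and GRN models and find where it is scale invariant.

Bauer and Golinelli [2] predicted the fraction of zero modes of ER networks and its singularity at $c=e$. Bordenave, Lelarge and Salez [3] proved their formula, using a recursion for the weight $X$ that the zero modes give to a node. Coste and Salez [4] proved that extended states at zero are absent for $c<e$ and present for $c>e$. Their work is the closest to ours. It shows that $1/X$, given $X>0$, has finite mean for $c<e$ and infinite mean at $c=e$, but gives neither the critical tail nor the rate of divergence. Power laws for eigenvectors of weighted networks have been obtained by the cavity method [5,6,7]. To our knowledge the critical law and the crossover below have not been proved or predicted in the literature.

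Our method owes two ideas to work on a different model, the random series–parallel graph. One is that series and parallel corrections nearly cancel and leave a term proportional to $\zeta(3)$ [8,9]. The other is comparison with slowly varying trial distributions [10].

As in [1], the Hamiltonian is the adjacency matrix $A$ of a network with $N$ nodes. The level $E=0$ is macroscopically degenerate in our models, so the representative state has to be specified. We make the basis-independent choice: $r$ is uniform on the real unit sphere of $\ker A$. Its intensities are $\rho_m=Nr_m^2$, and its probability moments are $M_q=\sum_m(\rho_m/N)^q$.

Suppose that the networks converge locally in probability to a random rooted graph. Let $X\in[0,1]$ be the mass at zero of the spectral measure at the root, and put $\nu=\mathbb EX$. We use two standard consequences of local convergence [4,11]. The empirical distribution of the spectral measures $\mu_m$ at the nodes converges to the law of the spectral measure at the root, and $N^{-1}\dim\ker A\to\nu$.

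**Theorem 1.** *If $\nu>0$, the histogram of the $\rho_m$ converges weakly, in probability, to the law of $Xg^2/\nu$, where $g$ is an independent standard Gaussian. Apart from an atom at zero, this law has density*

$$P(T)=\sqrt{\frac{\nu}{2\pi T}}\;\mathbb E\big[X^{-1/2}e^{-\nu T/2X};\,X>0\big].\tag{1}$$

*Moreover $N^{q-1}M_q\to(2q-1)!!\,\mathbb EX^q/\nu^q$ for integers $q\ge1$.*

*Proof.* Let $\Pi$ be the projector on $\ker A$. For $t>0$ put $X_m(t)=\int t^2(E^2+t^2)^{-1}\mu_m(dE)\ge\Pi_{mm}$. The histogram of the $X_m(t)$ converges to the law of the corresponding variable $X(t)$, and $X(t)\downarrow X$ as $t\to0$. The average of $X_m(t)-\Pi_{mm}$ converges to $\mathbb EX(t)-\nu$, which vanishes as $t\to0$. Hence the histogram of the $\Pi_{mm}$ converges to the law of $X$.

Write $r=y/|y|$ with $y$ centered Gaussian of covariance $\Pi$. Then $|y|^2/N\to\nu$. The covariance of $e^{i\xi y_m}$ and $e^{i\xi y_n}$ has modulus at most $\xi^2|\Pi_{mn}|$, and $\sum_{m,n}|\Pi_{mn}|\le N(\operatorname{tr}\Pi)^{1/2}\le N^{3/2}$. Therefore $N^{-1}\sum_me^{i\xi y_m}\to\mathbb Ee^{-\xi^2X/2}$. The bound $\Pi_{mm}\le1$ gives uniform integrability of all powers, so the moments converge too. ∎

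In what follows $N\to\infty$ is always taken first. We define the exponents by

$$\alpha=\lim_{T\to0}\frac{\ln P(T)}{\ln(1/T)},\qquad \beta=-\lim_{T\to\infty}\frac{\ln P(T)}{T}.$$

Consider first the ER network with connection probability $c/N$, and put $\varepsilon=|\ln c-1|$. The subscripts $-$ and $+$ refer to $c<e$ and $c>e$. Let $Q_-(w)=w^2+12$ and $Q_+(w)=(w+\sqrt{24})^2$. Define $\Phi_\pm(z)$ by

$$z=\int_{\Phi_\pm(z)}^\infty\Big[\frac{16\zeta(3)}{w^2Q_\pm(w)}\Big]^{1/3}dw\qquad(0<z<K_\pm),$$

and set $\Phi_\pm(z)=0$ for $z\ge K_\pm$. Here $K_\pm$ is the integral from zero. In terms of Euler's Beta function,

$$K_-=\frac{(16\zeta(3))^{1/3}}{2\cdot12^{1/6}}\,\mathrm B(\tfrac16,\tfrac16)\approx10.24,\qquad K_+=\frac{(16\zeta(3))^{1/3}}{24^{1/6}}\,\mathrm B(\tfrac13,\tfrac13)\approx8.36.$$

**Theorem 2.** *For ER networks the following hold.*

*(i) For every $c>0$, $P(T)\sim e^{-c}\sqrt{\nu/2\pi T}\,e^{-\nu T/2}$ as $T\to\infty$. For $c\ne e$, $P(T)\sim C_0(c)\,T^{-1/2}$ as $T\to0$, with $0<C_0(c)<\infty$.*

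*(ii) At $c=e$ we have $\alpha=1$, and as $T\to0$,*

$$\int_0^TP(T')\,dT'\sim\frac{432\,\zeta(3)}{e\,\ln^3(1/T)}.\tag{2}$$

*(iii) Fix $z>0$, put $T=\exp(-z\varepsilon^{-1/6})$, and let $c\to e$ from either side. Then*

$$\varepsilon^{-1/2}\int_0^TP(T')\,dT'\to\frac{\Phi_\pm(z)}{e},\qquad \varepsilon^{1/6}\ln P(T)\to\min\Big\{z,\frac{z+K_\pm}{2}\Big\},\tag{3}$$

*and $\varepsilon^{1/6}\ln C_0(c)\to K_\pm/2$.*

On a double logarithmic plot, then, the near-critical PDF has slope $-1$ until $\ln(1/T)$ reaches $K_\pm\varepsilon^{-1/6}$, and slope $-1/2$ beyond.

The proof starts from the following results of [3], which are restated in [4]. The local limit is the Poisson Galton–Watson tree, and

$$X=\Big[1+\sum_i\Big(\sum_jX_{ij}\Big)^{-1}\Big]^{-1}.\tag{4}$$

Here $i$ runs over the children of the root, $j$ runs over the children of $i$, and $X_{ij}$ refers to the subtree of $j$. Let $a$ be the smallest solution of $a=c\exp(-ce^{-a})$, and put $b=ce^{-a}$. Then $\Pr(X>0)=a/c$ and $\nu=(a+b+ab)/c-1$. For $c\le e$ the solution is unique and $a=b$. For $c>e$ we have $a<b$.

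For $c<e$, the equation $ae^a=c$ gives $ab<1$, and as $c\uparrow e$ it gives $1-ab\sim\varepsilon$ and $b-1=O(\varepsilon)$. For $c>e$, put $b-a=2\kappa$. Since $\ln(b/a)=b-a$,

$$b=\frac{\kappa e^{\kappa}}{\sinh\kappa},\qquad ab=\frac{\kappa^2}{\sinh^2\kappa}<1,\qquad \ln c=\ln\frac{\kappa}{\sinh\kappa}+\kappa\coth\kappa.$$

Thus $1-ab\sim2\varepsilon$ and $b-1\sim\sqrt{6\varepsilon}$ as $c\downarrow e$. At $c=e$ we have $a=b=1$.

Let $Y$ have the law of $1/X$ given $X>0$. Classify the children $i$ by the number $n$ of positive $X_{ij}$. The class sizes are independent Poisson variables with means $ba^n/n!$, and $X>0$ exactly when the class $n=0$ is empty. So $Y$ is a fixed point of the following map $\mathcal R$ on laws on $[0,\infty]$.

Given $Z$, an *$n$-block* is $(Z_1^{-1}+\dots+Z_n^{-1})^{-1}$, formed from independent copies of $Z$. For each $n\ge1$ take an independent Poisson number of $n$-blocks, with mean $ba^n/n!$. Let $W$ be the sum of all the blocks, and set $\mathcal RZ=1+W$. We also need the function

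$$F(u)=a\big(1-e^{-b(e^u-1)}\big).$$

**Lemma 1.** *In the stochastic order, $\mathcal RZ\preceq Z$ implies $Y\preceq Z$, and $Z\preceq\mathcal RZ$ implies $Z\preceq Y$.*

*Proof.* The map is monotone and continuous, so in either case the iterates of $Z$ converge monotonically to a fixed point. It suffices to show that the fixed point is unique.

Iterating from $Z=\infty$ gives a largest fixed point $Y^*$. The number $h=a\Pr(Y^*=\infty)$ satisfies $h=F(h)$. This says that $a-h$ solves the equation defining $a$, so $h=0$. Every fixed point $Y'$ is therefore finite.

As in [3], the mean of $1/Y'$ can be computed. Let $X_0,X_1,\dots$ be independent copies of $1/Y'$. The Mecke formula for Poisson processes gives

$$1-\mathbb E\frac1{Y'}=\mathbb E\frac{W}{1+W}=\sum_{n\ge1}\frac{ba^n}{n!}\,\mathbb E\frac{X_0}{X_0+\dots+X_n}=\sum_{n\ge1}\frac{ba^n}{(n+1)!}.$$

So $Y'\preceq Y^*$ and their reciprocals have the same mean. Their laws coincide. ∎

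Now take $c$ near $e$. Below, $C$ and the constants in $O(\cdot)$ are absolute. Put $Q(u)=u^2+12\varepsilon$ for $c\le e$ and $Q(u)=(u+\sqrt{24\varepsilon})^2$ for $c>e$. Define

$$G(u)=\frac{(u^2Q)'}{24}\ \ge\ \varepsilon u+\frac{u^3}6,\qquad L(u)=\int_u^\infty\Big[\frac{16\zeta(3)}{w^2Q(w)}\Big]^{1/3}dw.$$

Taylor expansion gives $u-F(u)=(1-ab)u+\frac12ab(b-1)u^2+(\frac16+o(1))u^3$. With the expansions of $a$ and $b$ above,

$$u-F(u)=(1+o(1))\,G(u)\qquad\text{as }(u,\varepsilon)\to(0,0).\tag{5}$$

We test $\mathcal R$ on explicit profiles. For $k\in[\frac12,2]$ and $0<\gamma\le\frac18$, define a decreasing function $u(x)$ on $\mathbb R$ by

$$x=k^{-1}L(u)-\gamma^{-1}\ln u+\text{const}.\tag{6}$$

Its slope is

$$p=-u'=\frac uR\le\gamma u,\qquad R=R_0+\frac1\gamma,\qquad R_0=\frac1k\Big(\frac{16\zeta(3)u}{Q}\Big)^{1/3}.$$

Put $f=R_0/R$ and $j=d\ln R_0/d\ln u=(1-uQ'/Q)/3\in[-\frac13,\frac13]$. The quantity $\chi=f^3(1-fj)/(1-j)$ increases with $f\in[0,1]$ and tends to $1$ as $f\to1$, uniformly in $j$.

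Let $u(x_0)=a$ and $x_0<x_1\le\infty$. Write $\hat p=p\,\mathbf 1_{(x_0,x_1)}$. Let $\ln Z$ have density $\hat p/a$, with $Z=0$ on the remaining probability, and put $\hat u(x)=a\Pr(Z>e^x)\le\min(u(x),1)$. Finally set

$$D_\pm(x)=\iint_\Omega\hat p(x\pm s)\,\hat p(x\pm t)\,ds\,dt,\qquad\Omega=\{s,t>0:\ e^{-s}+e^{-t}>1\}.$$

The function $e^{\tau(s+t)}$ is integrable on $\Omega$ for $\tau<1$, so $D_\pm=O(\gamma^2u^2)$. Also $\iint_\Omega s\,ds\,dt=-\int_0^\infty s\ln(1-e^{-s})\,ds=\zeta(3)$.

**Lemma 2.** *For $x_0\le x<x_1$,*

$$a\Pr(W>e^x)=F(\hat u)+\tfrac12ab\,(bD_--D_+)+O(\gamma u^3).\tag{7}$$

*If $D_\pm$ are computed with $p$ in place of $\hat p$, then*

$$\tfrac12ab\,(bD_--D_+)=\big[ab\,k^3\chi+O(\gamma)\big]G(u).\tag{8}$$

*Proof.* The logarithms of the nonzero blocks form a Poisson process. Let $v(x)$ be its mean number of points above $x$. A block can exceed $e^x$ only if all its members do, and the $n$-blocks with that property have intensity $b\hat u^n/n!$. For $n=2$, those that still fail to exceed $e^x$ have intensity exactly $bD_+/2$. For $n\ge3$, failure requires a member in $(e^x,ne^x]$, which has intensity at most $bn\hat u^{n-1}\gamma u\ln n/n!$. Hence

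$$v=b(e^{\hat u}-1)-\tfrac12bD_++O(\gamma u^3).\tag{9}$$

The logarithm of an $n$-block has derivative at least $1/n$ with respect to the logarithm of its smallest member. Conditioning on the other members bounds the density of $n$-blocks by $bn^2\gamma u\hat u^{n-1}/n!$. Therefore, on the whole line,

$$-v'=b\hat p+O(\gamma u\hat u)=O(\gamma u).\tag{10}$$

Now divide the blocks not exceeding $e^x$ by $e^x$. They form a Poisson process on $(0,1]$, independent of the larger blocks. By (10) its density satisfies $\lambda(y)\le C\gamma u(x)y^{-1-\gamma}$. Let $\Sigma$ be the sum of its points, so that

$$\Pr(W>e^x)=1-e^{-v}+e^{-v}\Pr(\Sigma>1).\tag{11}$$

Let $\mathcal N$ count the pairs of points with sum greater than 1. By (10), $\mathbb E\mathcal N=\frac12b^2D_-+O(\gamma u^3)$. Moreover

$$0\le\mathbb E\mathcal N-\Pr(\mathcal N\ge1)\le(\mathbb E\mathcal N)^2+\int_0^1\lambda(y)\Big(\int_{1-y}^1\lambda\Big)^2dy=O(\gamma u^3).$$

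It remains to bound the event $\{\mathcal N=0,\ \Sigma>1\}$. There are two cases.

Suppose the largest point exceeds $1/8$. It lies in $(1-\Sigma',1-y']$, where $\Sigma'$ and $y'$ are the sum and maximum of the other points. The length $\Sigma'-y'$ is at most the sum, over pairs of other points, of the smaller one. By the Mecke formula this case has probability at most $C\gamma u\int_0^1y\lambda(y)\big(\int_y^1\lambda\big)dy=O(\gamma u^3)$.

Suppose all points are at most $1/8$. Then there are three disjoint groups of points, each with sum above $1/8$. The sum of products over ordered triples of distinct points thus exceeds $8^{-3}$. Its mean is $(\int y\lambda)^3$, so this case also has probability $O(\gamma u^3)$.

Thus $\Pr(\Sigma>1)=\frac12b^2D_-+O(\gamma u^3)$. Together with (9) and (11) this proves (7).

For (8), differentiate in $x$ to get $(\ln R)'=-fj/R$ and $(\ln p)'=-(1-fj)/R$. Both $f$ and $j$ have bounded derivatives in $\ln u$, so $p''=O(p/R^2)$. A shift by $s$ changes $\ln p$ by at most $4\gamma|s|/3$ and $\ln R$ by at most $\gamma|s|/3$. Taylor's formula gives

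$$p(x\pm s)\,p(x\pm t)=p^2\pm(s+t)pp'+O\big(p^2R^{-2}(s+t)^2e^{2\gamma(s+t)}\big).$$

Integrate over $\Omega$ and use $|p'|\ge2p/(3R)$. The result is $\frac12(D_--D_+)=-2\zeta(3)pp'\,(1+O(\gamma))$. Since $G=uQ(1-j)/8$,

$$-2\zeta(3)pp'=\frac{2\zeta(3)u^2(1-fj)}{R^3}=k^3\chi G(u).$$

Finally, $(b-1)D_-=O(\gamma^2\sqrt\varepsilon\,u^2)=O(\gamma G)$. ∎

These profiles determine the tail

$$H(x)=a\Pr(Y>e^x)=c\Pr(0<X<e^{-x})$$

uniformly through the critical region, including $\varepsilon=0$.

**Lemma 3.** *For each $\eta\in(0,1)$ there is $m_0>0$ with the following property. If $h>0$, $h\ge\varepsilon^2$ and $m:=\max(h,\sqrt\varepsilon)\le m_0$, then*

$$H\big((1+\eta)L(h)\big)\le h\le H\big((1-\eta)L(h)\big).$$

*Proof.* It suffices to prove the claim with $2\eta$ in place of $\eta$, for $\eta\le1/4$. We have $L(h)\ge L(m)\ge C^{-1}m^{-1/3}$ and $\ln(1/h)\le4\ln(1/m)$. So the last two terms of (6) are $o(L(h))$ as $m\to0$, provided $\gamma$ is fixed and the constant is bounded.

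By (5), choose $u_0\in(0,\frac12)$ such that $|u-F(u)-G(u)|\le\eta G(u)$ for $u\le u_0$ and all small $\varepsilon$. At $c=e$ we have $F'(u)=\exp(1+u-e^u)<1$ for $u>0$. By continuity, $u-F(u)$ is bounded away from zero on $[u_0,a]$, uniformly for small $\varepsilon$.

*Upper bound.* Take $k=1-\eta$, so that $k^3\le1-2\eta$, and take $x_1=\infty$. For $x\ge x_0$ we have $\hat u=u$. Truncation leaves $D_+$ unchanged and can only lower $D_-$. Use (7) and (8) for $u\le u_0$, and (7) alone for $u\ge u_0$. If $\gamma=\gamma(\eta)$ is small, we obtain $\delta=\delta(\eta)>0$ with

$$a\Pr(W>e^x)\le u(x)-\delta u(x)^3\qquad(x\ge x_0).$$

Choose the constant in (6) so that $x_0=x_0(\eta)$ is large. For $x\ge x_0$ let $x'=\ln(e^x-1)\ge x-2e^{-x}$. If $x'\ge x_0$, then

$$a\Pr(1+W>e^x)\le u(x)(1+e^{-x})-\delta u(x)^3\le u(x),$$

because $e^{-x}\le e^{-x_0}(u(x)/a)^2$. If $x'<x_0$, then

$$\Pr(1+W>e^x)\le\Pr(W>0)\le1-e^{-c}\le1-e^{-x_0}\le u(x)/a.$$

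For $x<x_0$ we have $\Pr(Z>e^x)=1$. Hence $\mathcal RZ\preceq Z$, and Lemma 1 gives $H\le u$. Evaluating where $u(x)=h$ proves the upper bound.

*Lower bound.* Take $k=1+\eta$. Fix the constant in (6) by $u(0)=u_1\le u_0$, and fix $x_1$ by $u(x_1)=m^{3/2}$. The inequality $a\Pr(1+W>e^x)\ge\hat u(x)$ is trivial for $x<0$ and for $x\ge x_1$, so let $0\le x<x_1$.

Truncation can only lower $D_+$. It lowers $D_-$ only through the part of $\Omega$ with $\max(s,t)>x-x_0$. That part contributes $O(\gamma^2u^2e^{-(x-x_0)/2})=O(\gamma u^3)$, since $u\ge ae^{-\gamma(x-x_0)}$. As $G(\hat u)\le G(u)$, Lemma 2 yields

$$a\Pr(W>e^x)-\hat u\ \ge\ \big[ab\chi(1+3\eta)-(1+\eta)-C\gamma\big]G(u).$$

Fix $\gamma$ with $C\gamma\le\eta/4$. In the present range, $Q/u\le2u+48\varepsilon/u\le2u_1+48\sqrt m$. Taking $u_1$ and then $m_0$ small therefore makes $f$ close enough to 1 that $ab\chi\ge1-\eta$. The bracket is then nonnegative. So $Z\preceq\mathcal RZ$, and Lemma 1 gives $H\ge\hat u$.

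Finally, $\hat u(x)=h$ where $u(x)=h+m^{3/2}$. Since $Q(w)\ge m^2$ for $w\ge h$,

$$L(h)-L(h+m^{3/2})\le Cm^{-1/6}=o(L(h)).$$

This proves the lower bound. ∎

*Proof of Theorem 2.* For $\nu T\ge1$, the quantity $X^{-1/2}e^{-\nu T(1/X-1)/2}$ is at most 1, and it tends to $\mathbf 1_{\{X=1\}}$ as $T\to\infty$. We have $X=1$ exactly when the root is isolated, which has probability $e^{-c}$. Dominated convergence in (1) gives the first claim of (i).

As $T\to0$, $T^{1/2}P(T)$ increases to $C_0=\sqrt{\nu/2\pi}\,\mathbb E[X^{-1/2};X>0]\le(\mathbb EY)^{1/2}$. Let $U(y)=\Pr(Y>y)$. A block with $n\ge2$ is at most the minimum of two of its members, and these blocks have total intensity at most $c$. Truncating the fixed-point equation at $y$ and taking means gives

$$(1-ab)\int_0^yU\le1+c\int_0^yU^2.$$

For $c\ne e$ choose $y_0$ with $U(y_0)\le(1-ab)/2c$. Then

$$\mathbb EY\le\frac{2(1+cy_0)}{1-ab}<\infty,\tag{12}$$

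which completes (i). For small $\varepsilon$, Lemma 3 with $h=\varepsilon^2$ permits the choice $\ln y_0=(1+\eta)L(0)=(1+\eta)K_\pm\varepsilon^{-1/6}$. Therefore

$$\limsup_{c\to e^\pm}\ \varepsilon^{1/6}\ln\mathbb EY\le K_\pm.\tag{13}$$

At $c=e$ we have $L(h)=3(16\zeta(3)/h)^{1/3}$. For $\varepsilon>0$ and $z<K_\pm$ we have $L(\sqrt\varepsilon\,\Phi_\pm(z))=z\varepsilon^{-1/6}$. Lemma 3, the monotonicity of $H$ and the continuity of $\Phi_\pm$ give, in the two cases,

$$H(x)\sim432\zeta(3)x^{-3},\qquad\varepsilon^{-1/2}H(z\varepsilon^{-1/6})\to\Phi_\pm(z)\quad(z>0).\tag{14}$$

Put $x=\ln(1/T)$. By Theorem 1, $\int_0^TP=c^{-1}\mathbb EH(x+\ln(g^2/\nu))$. The event $|\ln(g^2/\nu)|>\sqrt x$ has probability $o(x^{-3})$. So (14) implies (2) and the first limit in (3).

For any $x'<x$, formula (1) gives

$$C^{-1}e^{(x+x')/2}\,[H(x')-H(x)]\le P(T)\le\min\{e^x,\ e^{x/2}(\mathbb EY)^{1/2}\}.$$

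At $c=e$, take $x'=(1-\eta)x$ and let $\eta\to0$ to get $\alpha=1$. In (iii), take $x'=z'\varepsilon^{-1/6}$ with $z'<\min(z,K_\pm)$. By (14) the bracket is of order $\sqrt\varepsilon$. Letting $z'$ increase and using (13) gives the second limit in (3). The claim about $C_0$ follows in the same way from $C^{-1}e^{x'/2}H(x')\le C_0\le(\mathbb EY)^{1/2}$. ∎

The small components of the zero modes also control the nearby spectrum. Let $\mu_c$ be the limiting eigenvalue distribution. Coste and Salez proved that the integral below is finite exactly when $c<e$. We obtain its rate of divergence.

**Corollary.** *As $c\uparrow e$,*

$$\int_{E\ne0}E^{-2}\mu_c(dE)=\exp\big[(2K_-+o(1))\,\varepsilon^{-1/6}\big].$$

*Proof.* Let $S$ be the sum of $n$ independent copies of $1/Y$, where $n$ is Poisson with mean $a$. Put $I_l=\mathbb E[S^{-1};n\ge l]$. For $c<e$, Poisson thinning turns the mass-transport formula of [4, Sec. 2.3] into

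$$\int_{E\ne0}E^{-2}\mu_c(dE)=I_1+I_2+cI_1I_2.$$

For every $x$ we have $C^{-1}e^xH(x)^2\le I_2\le I_1\le\mathbb EY$. Apply (13) and (14) with $z\uparrow K_-$. ∎

We turn to the GRN model with one link per new node, the case simulated in [1]. The seed is a single edge, and each new node attaches to an old one with probability proportional to its degree to the power $\theta$. The value $\theta=1$ gives the Barabási–Albert tree.

**Theorem 3.** *For every $\theta\in[0,1]$ we have $\nu>0$ and $\beta=\nu/2$. Moreover $T^{1/2}P(T)$ has a finite positive limit as $T\to0$, so $\alpha=1/2$.*

*Proof.* Let $\mathcal T_t$ be the tree, at time $t$, in which a node with $n$ children gives birth at rate $(n+1)^\theta$. The network is embedded in two independent such trees joined at their roots. By [12, Theorems 1 and 2] it converges locally to a unimodular tree with an infinite line of ancestors. The descendant subtree of the root is $\mathcal T_\tau$, where $\tau$ is independent and exponential with the Malthusian rate $\lambda_*$. All birth rates are at least 1, so $\lambda_*\ge1$.

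For each $n$, the root is one of $n$ sibling leaves with positive probability. Every vector on these leaves with sum zero is a zero mode, so then $X\ge1-1/n$. Thus $\nu>0$ and $\operatorname{ess\,sup}X=1$, and (1) gives $\beta=\nu/2$. It remains to prove $\mathbb E[X^{-1};X>0]<\infty$.

Fix an integer $n_0\ge1$. Call a node *good* if its descendant subtree has at most $n_0$ nodes and carries a zero mode that does not vanish at that node. Call a node *blocking* if it has at least two good children. For a finite rooted tree, set $D=1$ if the root is blocking, and otherwise $D=1+\sum_iD_i$, summed over the subtrees of the children.

We first show that $\mathbb ED(\mathcal T_\tau)^2<\infty$ for a suitable $n_0$. Let $\sigma_i\le t$ be the birth times of the root's children. Let $\pi(s)$ be the probability that the root of $\mathcal T_s$ is good, and put $\Lambda_t=\sum_i\pi(t-\sigma_i)$. Given the birth times, the subtrees are independent. After any two children are omitted, the probability that at most one of the rest is good is at most $2\prod_l(1-\pi(t-\sigma_l)/2)\le2e\cdot e^{-\Lambda_t/2}$. Expanding the square of $\sum_iD_i$ and using the Cauchy–Schwarz inequality gives

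$$e^{-t/4}\|D(\mathcal T_t)\|_2\le1+\sqrt{2eJ_t}\ \sup_{s\le t}e^{-s/4}\|D(\mathcal T_s)\|_2,\tag{15}$$

where $J_t=\mathbb E\big[(\sum_ie^{-\sigma_i/4})^2e^{-\Lambda_t/2}\big]$. The supremum is finite, because $D\le|\mathcal T_t|$ and $|\mathcal T_t|$ is dominated by a Yule process of rate 2.

If $\theta>0$, let $n_t$ be the number of children of the root. Leaves are good, so $\Lambda_t\ge(n_t-n_{t-1})/e$. Given $n_{t-1}$, this increment dominates a Poisson variable of mean $(n_{t-1}+1)^\theta$. Since $n_t\to\infty$, bounded convergence gives

$$J_t\le C\,\mathbb E\big[(n_{t-1}+1)^2e^{-(n_{t-1}+1)^\theta/7}\big]\to0.$$

If $\theta=0$, the births form a Poisson process, and Cauchy–Schwarz gives $J_t\le C\exp(-\frac14\int_0^t\pi)$. By (4) and induction, the root of a finite tree has $X>0$ exactly when none of its children has $X>0$ in its own subtree. As $n_0\to\infty$, $\pi$ therefore increases to the solution of $\pi_\infty(t)=\exp(-\int_0^t\pi_\infty)$. This solution is $1/(1+t)$, which is not integrable.

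In both cases we can choose $n_0$ so that $2eJ_t\le1/4$ for large $t$. Then (15) shows that $e^{-t/2}\mathbb ED(\mathcal T_t)^2$ is bounded. Since $\lambda_*\ge1$, it follows that $\mathbb ED(\mathcal T_\tau)^2<\infty$.

Now delete the blocking nodes from the limit tree. By mass transport, the expected number of ancestors of a node within its own cluster is at most $\mathbb ED(\mathcal T_\tau)$. Every cluster therefore has a top node. The cluster and its blocking children together number $D$, evaluated on the subtree of that top node.

Let $\psi$ be a zero mode with $\psi(v)\ne0$. If $x$ is a good child of $w$, its mode $\varphi_x$, extended by zero, satisfies $A\varphi_x=\varphi_x(x)\delta_w$. Pairing with $\psi$ gives $\psi(w)=0$. So $\psi$ vanishes on all blocking nodes.

Restrict $\psi$ to the cluster of $v$. The restriction violates $A\psi=0$ only at the adjacent blocking nodes. Each of these has a good child $x$ whose subtree is disjoint from the cluster, and a multiple of $\varphi_x$ repairs the violation. We obtain a zero mode that is nonzero at $v$ and supported on at most $2n_0D$ nodes.

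This mode can be thinned to one with values $0,\pm1$, a known feature of forests [13]. Root the tree at $v$ and select $v$, with value 1. Each child of a selected node has a child in the support. Select one such grandchild for each child, and give it the sign opposite to that of its grandparent. The result is a zero mode, and it shows that $X_v\ge1/(2n_0D)$.

Transporting the mass $1/X_v$ from each $v$ with $X_v>0$ to the top of its cluster gives

$$\mathbb E[X^{-1};X>0]\le2n_0\,\mathbb ED(\mathcal T_\tau)^2<\infty.$$

Monotone convergence in (1) completes the proof. ∎

These results concern a uniformly chosen zero mode. A diagonalization routine returns a particular basis of the kernel, or a state at a small nonzero energy, so the exponents fitted in [1] need not agree with ours. We make no claim for the WS model, where we have not established $\nu>0$. The constants in (2) and in the first limit of (3) are proved for the integrated PDF. For the critical PDF itself we have determined the exponent.

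In summary, band-center states on ER networks and GRN trees have the limiting PDF (1). Its cutoff $\beta=\nu/2$ is always positive, so it is never a pure power law. The small-intensity exponent is $1/2$ for every attachment exponent in $[0,1]$ and every mean degree except $c=e$. At that point the PDF is scale invariant at small intensities, with $\alpha=1$. On either side the scale-invariant range extends over $K_\pm|\ln c-1|^{-1/6}$ units of $\ln T$, and the distribution across it is given by $\Phi_\pm$.
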